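\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Pulsating fronts in space-time periodic media.\\ Smoothness of profiles, exponential stability and unlocked speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider bistable, ignition and pushed fronts of reaction-diffusion-advection equations whose smooth coefficients are periodic in both space and time. The equation for the profile of such a front has no smoothing effect in the moving variable, and the general constructions give profiles which are only monotone in that variable. We prove, on the line and in periodic cylinders, that if there is a front with Diophantine speed, then it is a classical pulsating front with a $C^\infty$ profile. For every irrational speed, the fronts form a single smooth curve, which attracts front-like solutions exponentially fast and with asymptotic phase. As an application, we show that the speed of a monotone bistable family is never a complete devil's staircase: unless it is constant, it is irrational on a set of parameters of positive measure. No smallness of the heterogeneity is assumed.
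\end{abstract}

\section{Introduction and statements of the main results}

This paper deals with fronts of the equation
\begin{equation}\label{eq}
\cL u:=u_t-\sum_{i,j}a_{ij}(t,x)u_{x_ix_j}+\sum_i q_i(t,x)u_{x_i}=f(t,x,u),\qquad x\in\Sigma,
\end{equation}
where $\Sigma=\R\times(\R/\Z)^{N-1}$, $N\ge1$, and the coefficients are periodic in $t$ and $x$. Such equations describe, for instance, flames in oscillating flows and invasions of seasonal, patchy habitats. A \emph{pulsating front} with speed $c$ is a family of solutions
\begin{equation}\label{puls}
U_z(t,x)=\Phi(x_1-ct+z,t,x),\qquad z\in\R,
\end{equation}
whose profile $\Phi(z,t,x)$ is periodic in $(t,x)$ and goes from $1$ at $z=-\infty$ to $0$ at $z=+\infty$. Formally,
\begin{equation}\label{profile}
(\partial_t-c\partial_z)\Phi-\sum_{i,j}a_{ij}D_iD_j\Phi+\sum_iq_iD_i\Phi=f(t,x,\Phi),\qquad D_i=\partial_{x_i}+\delta_{i1}\partial_z .
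\end{equation}

Suppose that the medium does not depend on $x_1$, or that it does not depend on $t$ and $c\neq0$. Then the $U_z$ are translates of one solution, and the smoothness of $\Phi$ follows from parabolic regularity; see \cite{ABC,BH,Xin} for these two theories. When both periods are present, no continuous translation is left. Equation \eqref{profile} then has $N+2$ variables but differentiates in only $N+1$ directions.

For this reason weak notions of pulsating front are used in space-time periodic media; see \cite{FYZ,Nad,NRX,Wei}, and \cite{FZ,GR} for related constructions in discrete time. The profiles are in general only known to be measurable or monotone in $z$. Nadin \cite{Nad} obtained Lipschitz profiles for KPP fronts with supercritical speed, using the linearization at $0$. That tool is not available for bistable or ignition fronts. There is also a real obstruction: simulations and experiments show that the speed locks onto rational values \cite{CTVV,PS}, as the rotation number of a circle map does. A reduction of bistable fronts to a phase equation, in a regime with a small parameter, was recently obtained by Ding, Liang and Xu \cite{DLX}.

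To our knowledge, it has remained open outside perturbative regimes whether \eqref{profile} has classical solutions for such fronts, and whether locking can occupy almost all parameters. Our objective is to answer these two questions.

We use the following standing assumptions. Given $c\in\R$, we write $\xi=x_1-ct$.

\medskip
\noindent{\bf (H1)} {\it The functions $a_{ij},q_i,f$ are $C^\infty$ and $1$-periodic in $t$ and in each $x_i$. The matrix $(a_{ij})$ is symmetric and positive definite, and $f(t,x,0)=f(t,x,1)=0$.}

\medskip
\noindent{\bf (H2)} {\it There are $\lambda\ge0$, $\gamma>0$ and positive smooth periodic functions $\psi_0,\psi_1$ such that $\rho_0=e^{-\lambda\xi}\psi_0$ and $\rho_1=\psi_1$ satisfy}
\[
\cL\rho_i-f_u(t,x,i)\rho_i\ge3\gamma\rho_i,\qquad i=0,1 .
\]

\begin{defin}\label{def}
A \emph{front with speed $c$} is an entire solution $0<u<1$ of \eqref{eq} such that $u\to1$ as $\xi\to-\infty$ and $e^{\lambda\xi}u\to0$ as $\xi\to+\infty$, uniformly in the other variables.
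\end{defin}

No monotonicity or periodicity in time is required in this definition. Recall that $c$ is \emph{Diophantine} if there are $b,\tau>0$ with $|c-k/n|\ge bn^{-\tau}$ for all $k\in\Z$ and $n\ge1$. Almost every real number is Diophantine. Our main result on profiles is the following.

\begin{tm}\label{T1}
Assume {\bf (H1)} and {\bf (H2)}, and suppose that \eqref{eq} has a front with irrational speed $c$. Then there is a continuous function $\Phi$, periodic in $(t,x)$ and strictly decreasing in $z$, such that every $U_z$ in \eqref{puls} is a front with speed $c$. Moreover, the following hold.
\begin{itemize}
\item[(i)] The map $h(z)=U_z(0,0)$ is a homeomorphism of $\R$ onto $(0,1)$. The function $V_\zeta(t,x)=U_{h^{-1}(\zeta)}(t,x)$ is $C^\infty$ in $(\zeta,t,x)$, and $\partial_\zeta V>0$.
\item[(ii)] If $c$ is Diophantine, then $\Phi$ is $C^\infty$ and $\Phi_z<0$. In particular, $\Phi$ is a classical solution of \eqref{profile}.
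\end{itemize}
\end{tm}

The next theorem shows that this family governs the Cauchy problem.

\begin{tm}\label{T2}
Under the assumptions of Theorem \ref{T1}, the following hold.
\begin{itemize}
\item[(i)] Every front with speed $c$ equals $U_z$ for some $z$.
\item[(ii)] There is $\gamma_*>0$ with the following property. Let $u_0:\Sigma\to[0,1]$ be continuous, with $u_0\to1$ as $x_1\to-\infty$ and $e^{\lambda x_1}u_0\to0$ as $x_1\to+\infty$. Then the solution $u$ with initial function $u_0$ satisfies, for some $z$ and $C$,
\[
\sup_{x\in\Sigma}|u(t,x)-U_z(t,x)|\le Ce^{-\gamma_*t},\qquad t\ge0 .
\]
\end{itemize}
\end{tm}

Consider finally the family $f_\mu=f+\mu g$, $\mu\in[0,1]$. Here $g(t,x,u)\ge0$ is smooth, periodic in $(t,x)$, and vanishes for $u$ near $0$ and near $1$.

\begin{tm}\label{T3}
Assume {\bf (H1)}, and {\bf (H2)} with $\lambda=0$. Suppose that for each $\mu\in[0,1]$ the equation $\cL u=f_\mu$ has a front, with speed $c(\mu)$. Then the following hold.
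\begin{itemize}
\item[(i)] The speed is unique, and it is a continuous nondecreasing function of $\mu$.
\item[(ii)] If $c(\mu)$ is Diophantine, then $|c(\mu')-c(\mu)|\le K_\mu|\mu'-\mu|$ for some $K_\mu$ and all $\mu'$.
\item[(iii)] In every interval on which $c(\cdot)$ is not constant, the parameters with Diophantine speed form a set of positive Lebesgue measure.
\end{itemize}
\end{tm}

Three remarks are in order.

First, {\bf (H2)} with $\lambda=0$ says that $0$ and $1$ are linearly stable. This is the bistable case, and the condition does not involve $c$. For an ignition nonlinearity with $f_u(t,x,1)<0$, with $a_{ij}=\delta_{ij}$ and $q$ incompressible with zero mean, {\bf (H2)} holds for every $c>0$ and all small $\lambda>0$. Indeed, take $\psi_0=1+\lambda\chi$, where $\chi$ is a periodic solution of $\cL\chi=q_1$. For monostable $f$, the assumptions describe steep (pushed) fronts.

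Second, the existence of one front is an assumption. Any rational direction in $\R^N$ is reduced to the direction $e_1$ by a unimodular change of variables, so our results apply to such directions, for transversally periodic solutions. We do not treat irrational directions. Theorems \ref{T1} and \ref{T2} make no assertion for rational $c$.

Third, the proofs use several known ideas. Ordered families of translates are a standard device of Aubry--Mather theory, and Lemma \ref{comp} and the uniqueness proof are sliding arguments as in \cite{BH}. Proposition \ref{nogap} is an infinite-dimensional version of Denjoy's theorem, proved along the lines of Schwartz \cite{Sch}. Lemma \ref{sep} is an exponential separation result, cf.\ \cite{HP}, which we prove with the weighted norm of Hairer and Mattingly \cite{HM}. Scales of exponential weights are used as in center manifold theory \cite{VG}. Theorem \ref{T3}(iii) is the analogue of a theorem of Herman \cite{He1} on circle maps. The step that removes any need for a small parameter is Lemma \ref{key}. It shows that differences of nearby fronts grow and decay subexponentially, so that the curve of fronts behaves as a normally hyperbolic manifold of every order.

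Section 2 contains preliminary lemmas. In Section 3 we estimate differences of fronts. Theorem \ref{T1} is proved in Section 4, Theorem \ref{T2} in Section 5, and Theorem \ref{T3} in Section 6.

\section{Preliminary lemmas}

In this section {\bf (H1)} and {\bf (H2)} hold and $c$ is any real number. For functions $u,v$ with values in $[0,1]$, put
\[
b[u,v]=\int_0^1f_u\big(t,x,v+\theta(u-v)\big)\,d\theta .
\]
Fix $\vartheta\in(0,1/2)$ such that $\cL\rho_i-f_u(t,x,u)\rho_i\ge2\gamma\rho_i$ whenever $|u-i|\le\vartheta$, $i=0,1$. By the strong maximum principle and forward uniqueness, two ordered bounded entire solutions which agree at one point are identical.

\begin{lem}\label{comp}
Let $v$ be an entire subsolution and $u$ an entire supersolution of \eqref{eq}, with values in $[0,1]$ and with $v\le Ce^{-\lambda\xi}$. Suppose that for some $t_0$, at every point with $t\le t_0$, either $v\le\vartheta$ or $u\ge1-\vartheta$. Then $v\le u$ everywhere.
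\end{lem}

\begin{proof}
The set $\{v>u,\ t\le t_0\}$ is the disjoint union of two relatively open sets $G_0,G_1$, where on $G_i$ both functions are within $\vartheta$ of $i$. On $G_i$ the quotient $r=(v-u)/\rho_i$ is bounded, and it vanishes on the lateral boundary. It satisfies $\tilde\cL r+2\gamma r\le0$, where $\tilde\cL$ differs from $\cL$ by a bounded drift. Hence $\sup r(t)\le e^{-2\gamma(t-s)}\sup r(s)$. Letting $s\to-\infty$, we find that $G_i$ is empty. The comparison principle gives the claim for $t\ge t_0$.
\end{proof}

\begin{lem}\label{family}
If there is a front with speed $c$, then there are fronts $U_z$, $z\in\R$, which are nonincreasing in $z$ and satisfy
\begin{equation}\label{equiv}
U_z(t+n,x+ke_1)=U_{z+k-cn}(t,x),\qquad n,k\in\Z .
\end{equation}
Moreover, $U_z\to1$ as $\xi+z\to-\infty$ and $e^{\lambda(\xi+z)}U_z\to0$ as $\xi+z\to+\infty$, uniformly in all the other variables.
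\end{lem}

\begin{proof}
Let $u$ be a front. For $\alpha=(n,k)\in\Z^2$, set $u_\alpha(t,x)=u(t+n,x+ke_1)$ and $\phi(\alpha)=k-cn$. By Lemma \ref{comp}, there is $A$ such that $u_\alpha\le u_{\alpha'}$ whenever $\phi(\alpha)\ge\phi(\alpha')+A$. Put
\[
\underline U_z=\sup\{u_\alpha:\phi(\alpha)\ge z\},
\]
and let $U_z^s$ be the solution for $t\ge s$ with $U^s_z(s)=\underline U_z(s)$. By comparison with each $u_\alpha$ we have $U^s_z\ge\underline U_z$. Hence $U_z^s$ increases, as $s$ decreases to $-\infty$, to an entire solution $U_z$.

This solution lies between $u_\alpha$ and $u_{\alpha'}$ for any $\alpha,\alpha'$ with $\phi(\alpha)\in[z,z+1]$ and $\phi(\alpha')\in[z-A-1,z-A]$, which gives the uniform limits. Monotonicity and \eqref{equiv} are inherited from $\underline U_z$.
\end{proof}

We now fix a framework for linear equations $\cL v=bv$. The parabolic Harnack inequality (see \cite{Lie}) gives, for $|b|$ bounded by a fixed constant and $v\ge0$ a solution on $(s-1,t]\times\Sigma$,
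\begin{equation}\label{harnack}
v(s,x)\le C_Tv(t,y)\qquad\text{if }1\le t-s\le T,\quad |x-y|\le T .
\end{equation}

Let $\rho=(1-\chi(\xi))\rho_1+\chi(\xi)\rho_0$, where $\chi$ is smooth and nondecreasing, equal to $0$ for $\xi\le-1$ and to $1$ for $\xi\ge1$. Then $\rho$ is bounded and $|\cL\rho|\le C\rho$. We use the norm
\[
\|v(t)\|=\sup_{x\in\Sigma}\frac{|v(t,x)|}{\rho(t,x)} .
\]

Given $R\ge1$, call a smooth potential $b$ \emph{admissible} if $|b|\le\max_{0\le u\le1}|f_u|$ and $\cL\rho-b\rho\ge2\gamma\rho$ for $|\xi|\ge R$. Put $D_t=\{x:|x_1-ct|\le R+1\}$. Choose a smooth $\kappa(\xi)\ge0$, supported in $|\xi|\le R+1$, such that $\cL\rho-(b-\kappa)\rho\ge2\gamma\rho$ everywhere for all admissible $b$.

Let $S(t,s)$ and $S^0(t,s)$ be the evolution operators of $\cL-b$ and $\cL-b+\kappa$. They are positive, $\|S(t,s)\|\le e^{C(t-s)}$, and
\begin{equation}\label{decay}
S^0(t,s)\rho(s)\le e^{-2\gamma(t-s)}\rho(t).
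\end{equation}
Duhamel's formula takes the two forms
\begin{equation}\label{duh}
S(t,s)-S^0(t,s)=\int_s^tS^0(t,\tau)\kappa S(\tau,s)\,d\tau=\int_s^tS(t,\tau)\kappa S^0(\tau,s)\,d\tau .
\end{equation}

\begin{lem}\label{lin}
Let $b$ be admissible.
\begin{itemize}
\item[(i)] If $\cL v=bv$ and $\|v(\tau)\|$ is bounded for $\tau\le t$, then
\[
\|v^+(t)\|\le C\int_{-\infty}^te^{-2\gamma(t-\tau)}\sup_{D_\tau}v^+(\tau)\,d\tau .
\]
\item[(ii)] If $w>0$ solves $\cL w=bw$ and has finite norms, then
\[
S(t,s)\rho(s)\le e^{-2\gamma(t-s)}\rho(t)+Cw(t)\int_s^t\frac{e^{-2\gamma(\tau-s)}}{\inf_{D_\tau}w(\tau)}\,d\tau .
\]
\item[(iii)] If $S'$ corresponds to a bounded potential $b'$, then for $v\ge0$ the ratio of $S(t,s)v$ and $S'(t,s)v$ lies between $e^{-I}$ and $e^{I}$, where $I=\int_s^t\sup_x|b-b'|\,d\tau$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), use \eqref{decay} in the first form of \eqref{duh} and let $s\to-\infty$. For (ii), use the second form and the bound
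\[
\kappa S^0(\tau,s)\rho(s)\le Ce^{-2\gamma(\tau-s)}\,w(\tau)\big/\textstyle\inf_{D_\tau}w(\tau).
\]
Part (iii) is the comparison principle.
\end{proof}

\section{Differences of nearby fronts}

In Sections 3--5, $c$ is irrational and $U_z$ is the family of Lemma \ref{family}. Put $h(z)=U_z(0,0)$, $x_n=\lfloor cn\rfloor e_1$ and $\sigma_n=\lfloor cn\rfloor-cn$. Then $x_n\in D_n$, and by \eqref{equiv},
\begin{equation}\label{orbit}
U_z(n,x_n)=h(z+\sigma_n).
\end{equation}

The function $h$ is strictly decreasing. Indeed, if $h(z)=h(z')$ with $z<z'$, then $U_z=U_{z'}$. By \eqref{equiv}, $h$ is then constant on every translate of $[z,z']$ by the dense group $\Z+c\Z$. This is impossible, since $h(-\infty)=1$ and $h(+\infty)=0$.

Fix $Z\ge1$, and choose $R$ so that $b[u,v]$ is admissible whenever $u$ and $v$ lie between $U_{Z+1}$ and $U_{-Z-1}$. Constants may depend on $Z$, but never on time variables. For $0<\delta\le1$, a \emph{difference of width $\delta$} is a function $w=u-v>0$, where $u,v$ are entire solutions with
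\[
U_{y+\delta}\le v\le u\le U_y\qquad\text{for some }|y|\le Z .
\]
We write $S_w$ for the evolution operator of $\cL-b[u,v]$.

\begin{lem}\label{key}
For every $\ep\in(0,\gamma)$ there are $\delta>0$ and $C_\ep$ such that every difference $w$ of width $\delta$ satisfies, for all $t\ge s$,
\begin{gather}
C_\ep^{-1}e^{-\ep(t-s)}\le\frac{\|w(t)\|}{\|w(s)\|}\le C_\ep e^{\ep(t-s)},\label{a}\\
\|w(t)\|\le C_\ep\inf_{D_t}w(t),\label{b}\\
S_w(t,s)\rho(s)\le e^{-2\gamma(t-s)}\rho(t)+C_\ep\frac{w(t)}{\|w(s)\|}.\label{c}
\end{gather}
\end{lem}

\begin{proof}
We compare $w$ with $W=U_y-U_{y+\delta}$.

\emph{Step 1: $W$ is small on average.} By the uniform distribution of an irrational rotation, any interval of length $\delta$ contains $\sigma_n$ for at most $2\delta(t-s)+C_\delta$ integers $n\in[s,t]$. The measure $|dh|$ has mass $1$, so \eqref{orbit} gives
\[
\sum_{n\in[s,t]}W(n,x_n)\le2\delta(t-s)+C_\delta .
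\]
By \eqref{harnack} and Lemma \ref{lin}(i),
\[
\int_s^t\|W(\tau)\|\,d\tau\le C\delta(t-s)+C_\delta,
\]
with $C$ independent of $\delta$. The potentials of $w$ and $W$ differ by at most $C\|W(\tau)\|$. By Lemma \ref{lin}(iii), we can therefore fix $\delta$ so that $S_w(t,s)$ and $S_W(t,s)$ are comparable, on nonnegative functions, within a factor $C_\ep e^{\ep(t-s)}$. From now on all constants may depend on $\ep$.

\emph{Step 2: $S_W$ neither expands nor contracts.} Since $h$ is strictly decreasing, $W(n,x_n)$ is bounded below uniformly in $n$ and $y$. By \eqref{harnack}, $W\ge m>0$ on $D_t$ for all $t$. Lemma \ref{lin}(ii) then gives $\|S_W(t,s)\|\le C$. Together with Step 1, this proves the upper bound in \eqref{a}.

Next, $W/\rho\to0$ uniformly as $|\xi|\to\infty$. Hence, for $R'$ large,
\[
W(t)=S_W(t,s)W(s)\le S_W(t,s)\mathbf 1_{\{|\xi|\le R'\}}+m/2 .
\]
Thus $S_W(t,s)\mathbf 1_{\{|\xi|\le R'\}}\ge m/2$ on $D_t$.

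\emph{Step 3: conclusion.} By Steps 1 and 2,
\[
\inf_{|\xi|\le R'}w(s)\le Ce^{\ep(t-s)}\inf_{D_t}w(t).
\]
By \eqref{harnack}, the same bound holds for $\sup_{D_s}w(s)$ when $s\le t-1$. Inserting this in Lemma \ref{lin}(i), we obtain
\[
\|w(s)\|\le Ce^{\ep(t-s)}\inf_{D_t}w(t),\qquad s\le t-1 .
\]
Since $\|S_w(t,s)\|\le e^{C(t-s)}$, this yields both \eqref{b} and the lower bound in \eqref{a}. Finally, \eqref{c} follows from Lemma \ref{lin}(ii), \eqref{a} and \eqref{b}.
\end{proof}

A difference of width $\delta$ is also a difference of any larger width. We may therefore use \eqref{b} and \eqref{c} with a fixed constant $C$.

\begin{prop}\label{nogap}
The map $z\mapsto U_z$ is continuous.
\end{prop}

\begin{proof}
The one-sided limits $U_{z\pm}$ are entire solutions. Suppose that $w=U_{z-}-U_{z+}$ is not zero, and take $Z\ge|z|+1$. Then $w$ is a difference of arbitrarily small width. The numbers $w(n,x_n)$ are the jumps of $h$ at the distinct points $z+\sigma_n$, so their sum is at most $1$. By \eqref{a}--\eqref{c}, both $\|w(t)\|$ and $M(t)=\|S_w(t,0)\|$ are integrable on $(0,\infty)$.

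Let $v=U_{z+}-U_{z+\delta}$. The uniform limits in Lemma \ref{family} give $\|v(0)\|\to0$ as $\delta\to0$. The potentials of $v$ and $w$ differ by at most $C(\|v(t)\|+\|w(t)\|)$. By Lemma \ref{lin}(iii), the function $I(t)=\int_0^t\|v(\tau)\|\,d\tau$ satisfies
\[
I'(t)\le C\|v(0)\|\,M(t)\,e^{CI(t)} .
\]
Hence $1-e^{-CI(t)}\le C'\|v(0)\|$, and $I$ is bounded when $\delta$ is small. On the other hand, \eqref{orbit} and the strict monotonicity of $h$ show that $v(n,x_n)$ is bounded below. So $\|v(t)\|$ is bounded below, a contradiction.
\end{proof}

Thus $h$ is a homeomorphism of $\R$ onto $(0,1)$. We record two consequences of \eqref{orbit} and Lemma \ref{key}, valid for $z,z'$ in a bounded set.
\begin{itemize}
\item If $|z-z'|$ is small, then $\|U_z(t)-U_{z'}(t)\|$ is small, uniformly in $t$.
\item If $\|U_z(n)-U_{z'}(n)\|$ is small for some $n\in\Z$, then $|z-z'|$ is small, uniformly in $n$.
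\end{itemize}

\section{Smoothness of the profile}

In this section we prove Theorem \ref{T1}, after two lemmas on the linearized operator $L_z=\cL-f_u(t,x,U_z)$, $|z|\le Z$. Its evolution operator is denoted by $S_z$.

Normalize $U_z-U_{z+\delta}$ to equal $1$ at $(0,0)$ and let $\delta\to0$. By Lemma \ref{key} and parabolic estimates, a subsequence converges locally uniformly to a positive entire solution $\varphi=\varphi_z$ of $L_z\varphi=0$ with $\varphi(0,0)=1$. The estimate \eqref{b} passes to the limit. It shows that the norms are comparable to values in $D_t$, so $\varphi$ also satisfies \eqref{a} for \emph{every} $\ep>0$. By Lemma \ref{lin}(ii), it satisfies \eqref{c}. Put $\nu(t)=\|\varphi(t)\|$.

\begin{lem}\label{sep}
There are $\gamma_0\in(0,\gamma)$ and linear functionals $\ell_s$, $s\in\R$, such that for $v_0$ of finite norm at time $s$ and for $t\ge s$,
\[
|\ell_s(v_0)|\le C\frac{\|v_0\|}{\nu(s)},\qquad
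\|S_z(t,s)v_0-\ell_s(v_0)\varphi(t)\|\le Ce^{-\gamma_0(t-s)}\|v_0\| .
\]
\end{lem}

\begin{proof}
Put $\omega_t=\varphi(t)+\beta\nu(t)\rho(t)$. We claim that there are $T\ge3$, $\beta>0$ and $\theta<1$, independent of $s$ and $z$, with the following property. If $L_zv=0$ for times after $s$ and $|v(s)|\le\omega_s$, then for some $|\ell|\le1$,
\begin{equation}\label{contr}
|v(s+T)-\ell\varphi(s+T)|\le\theta\,\omega_{s+T}.
\end{equation}

Let $t=s+T$, $\bar v(\tau)=S_z(\tau,s)\omega_s$ and $E=e^{-2\gamma T}\nu(s)\rho(t)$. Then $|v|\le\bar v$ and $\varphi\le\bar v$. By \eqref{c},
\[
\bar v(t)\le(1+C_1\beta)\varphi(t)+\beta E .
\]
Replacing $v$ by $-v$ if necessary, assume that $v(s+1)\ge0$ at some point of $D_{s+1}$. The solution $p=\bar v+v$ is nonnegative and is at least $\varphi$ at that point. By \eqref{harnack}, \eqref{a} and \eqref{b}, there is $m_T\in(0,1)$ such that $p\ge m_T\varphi$ on $D_\tau$ for $s+2\le\tau\le t$. The first form of \eqref{duh}, applied to $p$ and to $\varphi$, now gives
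\[
p(t)\ge m_T\int_{s+2}^tS^0(t,\tau)\kappa\varphi(\tau)\,d\tau
=m_T\big(\varphi(t)-S^0(t,s+2)\varphi(s+2)\big)\ge m_T\big(\varphi(t)-C_2E\big).
\]
The constants $C_1,C_2$ do not depend on $T$ or $\beta$. Since $p-\bar v=v\le\bar v$, we obtain
\[
\Big|v(t)-\frac{m_T}2\varphi(t)\Big|\le\Big(1+C_1\beta-\frac{m_T}2\Big)\varphi(t)+(\beta+C_2m_T)E .
\]
By \eqref{a}, we can fix $T$ so that $(1+4C_1C_2)e^{-2\gamma T}\nu(s)\le\nu(s+T)/2$ for all $s$. Then \eqref{contr} holds with $\beta=m_T/(4C_1)$ and $\theta=1-m_T/4$.

Now $|v_0|\le\|v_0\|\,\omega_s/(\beta\nu(s))$. Iterating \eqref{contr} and summing the resulting geometric series, we find $\ell$ with $|\ell|\le C\|v_0\|/\nu(s)$ and
\[
\|S_z(s+jT,s)v_0-\ell\varphi(s+jT)\|\le C\theta^j\,\frac{\nu(s+jT)}{\nu(s)}\,\|v_0\|,\qquad j\ge0 .
\]
The decay estimate follows from \eqref{a} with $\ep$ small. Since $\nu$ does not decay exponentially, $\ell$ is unique, and hence linear in $v_0$.
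\end{proof}

For $0<\ep<\gamma_0$, let $X_\ep$ be the space of continuous functions on $(-\infty,0]\times\Sigma$ with
\[
|v|_\ep=\sup_{t\le0}e^{\ep t}\|v(t)\|<\infty .
\]

\begin{lem}\label{solve}
For each $r\in X_\ep$ there is a unique mild solution $v\in X_\ep$ of $L_zv=r$ with $v(0,0)=0$. It satisfies $|v|_\ep\le C_\ep|r|_\ep$.
\end{lem}

\begin{proof}
The formula
\[
\tilde v(t)=\int_{-\infty}^t\big[S_z(t,\tau)r(\tau)-\ell_\tau(r(\tau))\varphi(t)\big]\,d\tau-\varphi(t)\int_t^0\ell_\tau(r(\tau))\,d\tau
\]
defines a solution. By Lemma \ref{sep}, and by \eqref{a} with $\ep/2$ in place of $\ep$, we have $|\tilde v|_\ep\le C_\ep|r|_\ep$. Take $v=\tilde v-\tilde v(0,0)\varphi$.

If $v\in X_\ep$ solves $L_zv=0$, then the distance from $v(t)$ to $\R\varphi(t)$ is at most $Ce^{-\gamma_0(t-s)}e^{-\ep s}|v|_\ep$ for every $s\le t$. Letting $s\to-\infty$, we see that $v$ is a multiple of $\varphi$. This gives uniqueness.
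\end{proof}

The last argument also shows that $\varphi_z$ is uniquely determined.

\begin{proof}[Proof of Theorem \ref{T1}]
Define $\Phi(z,t,x)=U_{z-x_1+ct}(t,x)$. It is periodic in $(t,x)$ by \eqref{equiv}, and it is continuous and strictly decreasing in $z$ by Section 3.

(i) Let $\zeta=h(z)$ range over a compact subinterval of $(0,1)$, and put $d=V_{\zeta+\eta}-V_\zeta$. We write $O(\eta^k)$ for a function such that, for every $\ep\in(0,\gamma_0)$, its norm $|\cdot|_\ep$ is at most $C_\ep|\eta|^k$ for small $\eta$, uniformly in $\zeta$. Since $\rho$ is bounded, $|vv'|_\ep\le C|v|_{\ep/2}|v'|_{\ep/2}$. Hence such bounds can be multiplied.

As $d(0,0)=\eta$, Lemma \ref{key} gives $d=O(\eta)$. By Taylor's formula,
\begin{equation}\label{taylor}
L_zd=\sum_{j=2}^k\frac1{j!}\,\partial_u^jf(t,x,V_\zeta)\,d^j+O(\eta^{k+1}).
\end{equation}
For $k=1$, Lemma \ref{solve} applied to $d-\eta\varphi$ gives
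\begin{equation}\label{first}
d=\eta\varphi_z+O(\eta^2).
\end{equation}
Suppose that $d=\sum_{i=1}^{k-1}\eta^iv_i+O(\eta^k)$, with the $v_i$ independent of $\eta$ and bounded in every $X_\ep$. Then the right side of \eqref{taylor} equals $\sum_{i=2}^k\eta^ir_i+O(\eta^{k+1})$, where $r_i$ is a polynomial in $v_1,\dots,v_{i-1}$ and in derivatives of $f$ at $V_\zeta$. By Lemma \ref{solve},
\[
d=\sum_{i=1}^k\eta^iv_i+O(\eta^{k+1}),\qquad v_1=\varphi_z,\qquad L_zv_i=r_i,\quad v_i(0,0)=0\quad(i\ge2).
\]
By induction, this holds for all $k$.

Consequently the finite differences of $V$ in $\zeta$ of order $k+1$ and step $\eta$ are $O(\eta^{k+1})$. So all distributional derivatives of $V$ in $\zeta$ are locally bounded on $\{t\le0\}$. Thus $V$ is $C^\infty$ in $\zeta$ there, with $\partial_\zeta^kV=k!\,v_k$ and $\partial_\zeta V=\varphi_z>0$. Interior parabolic estimates, applied successively to the equations for the $v_k$, bound all mixed derivatives locally. Hence $V$ is jointly $C^\infty$ for $t<0$.

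Now put $F(\zeta)=V_\zeta(-1,0)$ and $G(\zeta)=V_\zeta(0,e_1)$. These maps are smooth with positive derivative, and by \eqref{equiv},
\begin{equation}\label{conj}
F(h(z))=h(z+c),\qquad G(h(z))=h(z+1).
\end{equation}
So they are commuting $C^\infty$ diffeomorphisms of $(0,1)$. Since $V_\zeta(t+1,x)=V_{F^{-1}(\zeta)}(t,x)$, the function $V$ is smooth for all $t$.

(ii) By \eqref{conj}, the quotient of $(0,1)$ by $G$ is a smooth circle. On it $F$ induces a $C^\infty$ diffeomorphism, which $h$ conjugates topologically to the rotation by $c$.

We apply the theorem of Herman and Yoccoz \cite{He2,Yo}: \emph{an orientation-preserving $C^\infty$ diffeomorphism of the circle with Diophantine rotation number is conjugate to a rotation by a $C^\infty$ diffeomorphism.} A conjugacy to an irrational rotation is unique up to a rotation. Therefore $h$ is $C^\infty$ and $h'<0$. The claim follows from (i) and the formula $\Phi(z,t,x)=V_{h(z-x_1+ct)}(t,x)$.
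\end{proof}

\section{Uniqueness and exponential stability}

In this section we prove Theorem \ref{T2}. We begin with a local statement.

\begin{lem}\label{local}
For each $Z$ there are $d_*,\gamma_1,C>0$ with the following property. Let $|z|\le Z$ and $s\in\Z$, and let $u$ be a solution for $t\ge s$ with values in $[0,1]$ and $d:=\|u(s)-U_z(s)\|\le d_*$. Then there is $z'$ such that
\[
\|u(t)-U_{z'}(t)\|\le Cd\,e^{-\gamma_1(t-s)},\qquad t\ge s .
\]
Moreover, $|z'-z|\to0$ as $d\to0$, uniformly in $s$ and $z$.
\end{lem}

\begin{proof}
A translation by $(n,x_n)$ changes $z$ by less than $1$ and changes the norms by a bounded factor. We may thus assume $s=0$, and we use the previous sections with $Z+3$ in place of $Z$.

Let $T$ be a large integer and $z_0=z$. Suppose that $|z_j-z|\le1$ and that $d_j=\|u(jT)-U_{z_j}(jT)\|$ is small. Put $t=(j+1)T$. Linearizing around $U_{z_j}$ and using Lemma \ref{sep}, we find $\ell$ with $|\ell|\,\|\varphi_{z_j}(t)\|\le C_Td_j$ and
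\[
\|u(t)-U_{z_j}(t)-\ell\varphi_{z_j}(t)\|\le Ce^{-\gamma_0T}d_j+C_Td_j^2 .
\]
The translate of $\varphi_{z_j}$ by $(t,x_t)$ is a multiple of $\varphi_{z_j+\sigma_t}$. So \eqref{first}, applied after this translation, provides $z_{j+1}$ such that
\[
\|U_{z_{j+1}}(t)-U_{z_j}(t)-\ell\varphi_{z_j}(t)\|\le C_Td_j^2 .
\]
Fix $T$ with $Ce^{-\gamma_0T}\le1/4$. If $d_*$ is small, then
\[
d_{j+1}\le d_j/2,\qquad \|U_{z_{j+1}}(t)-U_{z_j}(t)\|\le C2^{-j}d .
\]

Choose $\ep\in(0,\gamma)$ with $e^{\ep T}\le2^{1/4}$, and let $\delta$ be given by Lemma \ref{key}. For small $d_*$ we have $|z_{j+1}-z_j|\le\delta$. Then \eqref{a}, used backward to time $0$, gives
\[
|h(z_{j+1})-h(z_j)|\le C2^{-3j/4}d .
\]
Hence $h(z_j)$ stays within $Cd$ of $h(z)$, and for small $d_*$ we have $|z_j-z|\le\delta/2$ for all $j$. So the construction continues indefinitely, and $z_j$ converges to some $z'$ with $|h(z')-h(z)|\le Cd$. Finally, \eqref{b} at time $0$ and \eqref{a} give
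\[
\|U_{z_j}(jT)-U_{z'}(jT)\|\le C2^{-j/2}d .
\]
This proves the estimate at the times $jT$, and hence at all times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Let $v$ be a front with speed $c$. By Lemma \ref{comp}, $U_A\le v\le U_{-A}$ for some $A$. Take $Z=A+1$ and let $z^*$ be the largest $z$ such that $v\le U_z$. We claim that
\begin{equation}\label{touch}
\inf_{t\le0}\ \inf_{D_t}\,(U_{z^*}-v)=0 .
\end{equation}
Otherwise, for small $\delta>0$, we have $v\le U_{z^*+\delta}$ on $D_t$ for all $t\le0$. By Lemma \ref{lin}(i), this inequality holds on all of $\Sigma$ for $t\le0$, and hence for all $t$. This contradicts the choice of $z^*$.

By \eqref{touch}, \eqref{harnack} and the uniform limits as $|\xi|\to\infty$, there are integers $s_j\le0$ with $\|U_{z^*}(s_j)-v(s_j)\|\to0$. Lemma \ref{local} gives $z_j'\to z^*$ such that $\|v(0)-U_{z_j'}(0)\|\to0$. Thus $v(0)=U_{z^*}(0)$. Since the two solutions are ordered, $v=U_{z^*}$.

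(ii) Let $d_*$ and $\gamma_1$ be given by Lemma \ref{local} with $Z=2$. For a large integer $A$,
\[
u_0(\cdot+Ae_1)\le\min\{1,U_0(0)+d_*\rho(0)\},\qquad
u_0(\cdot-Ae_1)\ge\max\{0,U_0(0)-d_*\rho(0)\}.
\]
Apply Lemma \ref{local} to the solutions starting from the two right-hand sides. By comparison, there are $z_1,z_2$ such that
\[
U_{z_2}-Ce^{-\gamma_1t}\rho\le u\le U_{z_1}+Ce^{-\gamma_1t}\rho,\qquad t\ge0 .
\]
Along a sequence $n\to\infty$, the functions $u(t+n,x+x_n)$ converge locally uniformly to an entire solution lying between two members of the family. This limit is a front, so by (i) it equals some $U_y$. The bounds above control the tails, and therefore $\|u(n)-U_{y-\sigma_n}(n)\|\to0$ along this sequence. After an integer translation in $x_1$, we may assume $|y-\sigma_n|\le2$. Lemma \ref{local} now gives the result with $\gamma_*=\gamma_1$.
\end{proof}

\section{Unlocked speeds}

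In this section $\lambda=0$, and we prove Theorem \ref{T3}. We take $\vartheta$ so small that $g=0$ unless $\vartheta<u<1-\vartheta$. Then Section 2 applies to all the $f_\mu$ with the same $\vartheta$.

\begin{lem}\label{speeds}
Let $v$ and $u$ be an entire subsolution and an entire supersolution of $\cL u=f_\mu$, with values in $[0,1]$. Suppose that $u\to1$ as $x_1-ct\to-\infty$ and $u\to0$ as $x_1-ct\to+\infty$, uniformly. Suppose also that, for some $B$ and $c'$,
\[
v\le\vartheta\ \text{ for }x_1-c't>B,\qquad
\liminf_{n\to\infty}v\big(n,(\lfloor c'n\rfloor-\lceil B\rceil)e_1\big)>0 .
\]
Then $c'\le c$.
\end{lem}

\begin{proof}
If $c'>c$, then for very negative $t$ every point satisfies $v\le\vartheta$ or $u\ge1-\vartheta$. Lemma \ref{comp} gives $v\le u$. But $u(n,(\lfloor c'n\rfloor-\lceil B\rceil)e_1)\to0$ as $n\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
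(i) A front for $f_\mu$ is a subsolution for $f_{\mu'}$ when $\mu\le\mu'$. By Lemma \ref{speeds}, the speed is unique and nondecreasing.

Let $\mu_j\downarrow\mu$, and let $c'$ be the limit of $c_j=c(\mu_j)$. Let $U^j_z$ be the family of Lemma \ref{family} for $f_{\mu_j}$. Given $\theta\in(0,1)$, shift the parameter $z$ so that $U^j_z(0,0)\ge\theta$ for $z<0$ and $U^j_z(0,0)\le\theta$ for $z>0$. By \eqref{equiv}, the function $v_j=U_0^j$ satisfies
\[
v_j(n,ke_1)\ge\theta\ \text{ if }k<c_jn,\qquad v_j(n,ke_1)\le\theta\ \text{ if }k>c_jn .
\]
It also solves a linear equation with the bounded potential $f_{\mu_j}/v_j$. By \eqref{harnack}, $v_j\le C\theta$ for $x_1-c_jt\ge B$, where $C\ge1$ and $B\ge1$ do not depend on $j$ or $\theta$. Take $\theta=\vartheta/C$.

A locally uniform limit $v$ of the $v_j$ solves $\cL v=f_\mu$ and satisfies the assumptions of Lemma \ref{speeds}. Hence $c'\le c(\mu)$, which proves right continuity. Left continuity follows from the symmetry $(u,x_1,\mu)\mapsto(1-u,-x_1,1-\mu)$.

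(ii) Let $\Phi$ be the smooth profile for $f_\mu$ given by Theorem \ref{T1}(ii). The set $\{\vartheta\le\Phi\le1-\vartheta\}$ is compact modulo periods, and $\Phi_z<0$. Hence there is $K$ such that $g(t,x,\Phi)\le-K\Phi_z$ everywhere. Put
\[
c_\pm=c(\mu)\pm K|\mu'-\mu|,\qquad u^\pm(t,x)=\Phi(x_1-c_\pm t,t,x).
\]
By \eqref{profile},
\[
\cL u^\pm-f_{\mu'}(t,x,u^\pm)=\mp K|\mu'-\mu|\,\Phi_z-(\mu'-\mu)g .
\]
So $u^+$ is a supersolution and $u^-$ is a subsolution for $f_{\mu'}$. Lemma \ref{speeds} gives $c_-\le c(\mu')\le c_+$.

(iii) Let $J$ be an interval on which $c(\cdot)$ is not constant, and let $E$ be the Borel set of $\mu\in J$ with Diophantine speed. By (ii), $E$ is a countable union of sets on each of which $c(\cdot)$ is Lipschitz. If $E$ had measure zero, then so would $c(E)$. By (i), however, $c(E)$ contains all the Diophantine numbers of the nondegenerate interval $c(J)$. Hence $E$ has positive measure.
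\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABC} N. Alikakos, P. Bates and X. Chen, Periodic traveling waves and locating oscillating patterns in multidimensional domains, Trans. Amer. Math. Soc. 351 (1999).
\bibitem{BH} H. Berestycki and F. Hamel, Front propagation in periodic excitable media, Comm. Pure Appl. Math. 55 (2002).
\bibitem{CTVV} M. Cencini, A. Torcini, D. Vergni and A. Vulpiani, Thin front propagation in steady and unsteady cellular flows, Phys. Fluids 15 (2003).
\bibitem{DLX} W. Ding, X. Liang and L. Xu, Bistable fronts in periodic media: phase reduction and realization of circle flows, arXiv:2610.34228.
\bibitem{FYZ} J. Fang, X. Yu and X.-Q. Zhao, Traveling waves and spreading speeds for time-space periodic monotone systems, J. Funct. Anal. 272 (2017).
\bibitem{FZ} J. Fang and X.-Q. Zhao, Bistable traveling waves for monotone semiflows with applications, J. Eur. Math. Soc. 17 (2015).
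\bibitem{GR} T. Giletti and L. Rossi, Pulsating solutions for multidimensional bistable and multistable equations, Math. Ann. 378 (2020).
\bibitem{HM} M. Hairer and J. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, Progr. Probab. 63, Birkh\"auser, 2011.
\bibitem{He1} M. Herman, Mesure de Lebesgue et nombre de rotation, Lecture Notes in Math. 597, Springer, 1977.
\bibitem{He2} M. Herman, Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations, Publ. Math. IH\'ES 49 (1979).
\bibitem{HP} J. H\'uska and P. Pol\'a\v cik, Exponential separation and principal Floquet bundles for linear parabolic equations on $\R^N$, Discrete Contin. Dyn. Syst. 20 (2008).
\bibitem{Lie} G. Lieberman, Second Order Parabolic Differential Equations, World Scientific, 1996.
\bibitem{Nad} G. Nadin, Traveling fronts in space-time periodic media, J. Math. Pures Appl. 92 (2009).
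\bibitem{NRX} J. Nolen, M. Rudd and J. Xin, Existence of KPP fronts in spatially-temporally periodic advection and variational principle for propagation speeds, Dyn. Partial Differ. Equ. 2 (2005).
\bibitem{PS} M. Paoletti and T. Solomon, Front propagation and mode-locking in an advection-reaction-diffusion system, Phys. Rev. E 72 (2005).
\bibitem{Sch} A. J. Schwartz, A generalization of a Poincar\'e--Bendixson theorem to closed two-dimensional manifolds, Amer. J. Math. 85 (1963).
\bibitem{VG} A. Vanderbauwhede and S. van Gils, Center manifolds and contractions on a scale of Banach spaces, J. Funct. Anal. 72 (1987).
\bibitem{Wei} H. Weinberger, On spreading speeds and traveling waves for growth and migration models in a periodic habitat, J. Math. Biol. 45 (2002).
\bibitem{Xin} J. Xin, Front propagation in heterogeneous media, SIAM Rev. 42 (2000).
\bibitem{Yo} J.-C. Yoccoz, Conjugaison diff\'erentiable des diff\'eomorphismes du cercle dont le nombre de rotation v\'erifie une condition diophantienne, Ann. Sci. \'Ecole Norm. Sup. 17 (1984).
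\end{thebibliography}
\end{document}
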